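\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}

\begin{document}

\begin{center}
{\bf THE COMPLETE PERIODIC TABLE OF STATIC FERMION BAGS\\
IN THE GROSS-NEVEU MODEL, AND THE BINDING OF THE HEAVIER KINK}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the lowest static energy of the large $N$ Gross-Neveu model in every irreducible representation of $O(2N)$, in every topological sector, and for every bare mass. The minimization runs over all square-integrable deformations of the condensate and all states of the valence fermions. The answer is a sum over the columns of the Young diagram. We find all minimizers, show that there are no other local minima, and prove that the excess energy controls the distance to the minimizers. Two families are missing from the earlier tables: marginally stable bags with many bound levels, and, in the massive model, $N$ further absolutely stable multiplets. We then prove that an arbitrarily small kinetic term for the condensate turns Feinberg's heavier kink, as well as the bags with two unequal columns, into strictly bound states.
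\end{abstract}

\section{Introduction}

A fermion which owes its mass to a condensate can lower its energy by digging a hole in that condensate. If several fermions share the hole, their gain may exceed the cost of digging it, and a bag forms \cite{bags}. Which bags exist, and which are stable, are non-perturbative questions. They can be posed sharply in the $1+1$ dimensional Gross-Neveu (GN) model \cite{gn} with a large number $N$ of flavors.

Dashen, Hasslacher and Neveu (DHN) \cite{dhn} found by inverse scattering that the extremal static bags of this model are reflectionless. They constructed the bags with one pair of bound levels, which accompany the Callan-Coleman-Gross-Zee (CCGZ) kink. Feinberg \cite{table,all} computed the masses of the extremal bags with any number of levels (see also \cite{fitzner}) and tested their decays against conservation of fermion number. His periodic table consists of the DHN bags, the CCGZ kink, and a heavier kink, which lies exactly at the threshold for decay into the other two. He conjectured that the heavier kink is a genuine state of the spectrum. The massive model was treated by Thies and Urlichs \cite{tu} and by Feinberg and Hillel \cite{fh}. The stable bags listed in \cite{fh} have a single level, holding fewer than $N$ quanta. For $N=2$ the same energy functional describes conducting polymers \cite{polymers}.

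These works locate extrema, and their stability test uses only one of the conserved charges. In this paper we solve the full minimization problem, keeping all the $O(2N)$ quantum numbers. We then decide the fate of the heavier kink when the condensate is given a small stiffness. This section states the results, and the Appendices prove them.

We write the action as
\[
S=\int d^2x\,\Big\{\sum_{a=1}^N\bar\psi_a\,(i\gamma^\mu\pa_\mu-\si)\,\psi_a-\frac{\si^2-2m_0\si}{2g^2}\Big\},
\]
and choose units in which the vacuum is $\si=1$. The bare mass enters only through the invariant $\gamma=\pi m_0/Ng^2\ge0$. A static \emph{profile} is a real function with $\si-1\in L^2$ (topological charge $q=0$) or, if $\gamma=0$, with $\si-\tanh x\in L^2$ ($q=1$). The other sectors of the massless model follow by $\si\to-\si$. No smoothness or rate of decay is assumed.

The square of the Dirac hamiltonian $H$ consists of the two operators $-\pa^2+1+V_{b,c}$, where
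\[
V_b=\si^2-\si'-1,\qquad V_c=\si^2+\si'-1 .
\]
The Dirac sea contributes $-\frac N2\Tr|H|$ to the energy. Write this as an integral over imaginary frequency $\nu$, subtract the vacuum, and use the gap equation $(1-m_0)/g^2=\frac N\pi\int_0^\Lambda d\nu/k$, where $k=\sqrt{1+\nu^2}$. The terms linear in $V_{b,c}$ cancel, leaving the usual renormalized energy \cite{all,fh} in the form
\begin{equation}\label{sea}
E_{\rm sea}[\si]=\frac N{2\pi}\int_0^\infty\! d\nu\,\big[\alpha_k(V_b)+\alpha_k(V_c)\big]+\frac{N\gamma}{2\pi}\int(\si-1)^2dx\ \in[0,\infty].
\end{equation}
Here
\[
\alpha_k(V)=\Tr\,[\,T-\log(1+T)\,],\qquad T=(k^2-\pa^2)^{-1/2}\,V\,(k^2-\pa^2)^{-1/2}.
\]

Above the sea, each positive-energy orbital may hold up to $2N$ quanta (particles or holes), which form antisymmetric tensors of the flavor group $O(2N)$. For $q=1$ the zero mode supplies in addition a $2^N$ dimensional spinor \cite{witten}. We label the irreducible representations by Young diagrams $\la$, with column lengths
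\[
n_1\ge n_2\ge\dots\ge n_K>0 .
\]
For $q=0$ these obey $n_1+n_2\le2N$ \cite{weyl}. For $q=1$ they obey $n_1\le N$, and the highest weight is that of $\la$ shifted by $(\frac12,\dots,\frac12)$. Let $E_\la[\si]$ be the sum of $E_{\rm sea}[\si]$ and the infimum of the valence energy over all Fock states in the representation $\la$. The quantity we seek is
\[
M(\la)=\inf_\si E_\la[\si].
\]

The building block is the energy of a reflectionless bag with $n$ quanta in a single level $\om=\cos\theta$, $0\le\theta\le\pi/2$:
\begin{equation}\label{en}
e_n(\theta)=N\varphi(\theta)+n\cos\theta,\qquad
\varphi(\theta)=\frac2\pi\big[\sin\theta-\theta\cos\theta+\gamma(\artanh\sin\theta-\sin\theta)\big].
\end{equation}
Its derivative is
\begin{equation}\label{enp}
e_n'(\theta)=\frac{2N}\pi\,\sin\theta\,\Big[\theta+\gamma\tan\theta-\frac{\pi n}{2N}\Big].
\end{equation}
Thus $e_n$ has a unique minimum point $\vt_n$. It is the zero of the bracket, except that $\vt_n=\pi/2$ when $\gamma=0$ and $n\ge N$. The minimum has the familiar form \cite{dhn,tu}
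\[
M_n=e_n(\vt_n)=\frac{2N}\pi\big(\sin\vt_n+\gamma\artanh\sin\vt_n\big).
\]
We call $\la$ \emph{regular} if $\pi/2>\vt_{n_1}>\dots>\vt_{n_K}$. This means that its columns have distinct lengths and, if $\gamma=0$, that $n_1<N$.

A \emph{decay channel} of $\la$ is a set of two or more excitations, of total topological charge $q$, whose tensor product contains $\la$. Its threshold is the sum of their masses $M$. We call $\la$ \emph{absolutely stable} if $M(\la)$ lies strictly below every threshold, and \emph{marginal} if it equals the lowest one. The periodic table is as follows.

\medskip\noindent{\it All sectors:}

\smallskip\noindent{\bf 1)} For every $N$, $\gamma$, $q$ and $\la$,
\begin{equation}\label{main}
M(\la)=\sum_{j=1}^K M_{n_j}+\frac{qN}\pi .
\end{equation}
No decay channel has a threshold below $M(\la)$.

\smallskip\noindent{\bf 2)} The infimum is attained if and only if $\la$ is regular. The minimizers are then exactly the reflectionless profiles with positive bound levels $\cos\vt_{n_1},\dots,\cos\vt_{n_K}$. They form a family with $K+q$ real parameters. For any $\la$, every local minimum of $E_\la$ (in $L^2$, with finite energy) is a global one.

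\smallskip\noindent{\bf 3)} Let $\la$ be regular. There are $d_0,C>0$, depending only on $\gamma$ and the ratios $n_j/N$, with the following property. If $E_\la[\si]=M(\la)+Nd^2$ with $0\le d\le d_0$, then $\|\si-\si_*\|_{L^2}\le Cd$ for some minimizer $\si_*$.

\medskip\noindent{\it The topologically trivial sector, $q=0$:}

\smallskip\noindent{\bf 4)} In the massless model, a single column is absolutely stable for $1\le n\le N-1$. For $N\le n\le2N$ the infimum equals the kink-antikink threshold $2N/\pi$ and is not attained. (The continuation of the DHN formula to $n>N$ given in \cite{table} therefore does not apply.)

\smallskip\noindent{\bf 5)} In the massive model, a single column is absolutely stable for \emph{all} $1\le n\le2N$. A bag with $n>N$ has the same $SO(2N)$ charges as the lighter bag of rank $2N-n$, but the opposite behavior under reflections in $O(2N)$, which a test based on fermion number cannot detect. For example, the bag with $n=2N$ is an $SO(2N)$ singlet, and it is odd under charge conjugation of any one flavor. Self-consistent solutions with such occupations were known \cite{tu,kim}, and were regarded in \cite{tu} as excited baryons. They are in fact the ground states of their own representations.

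\smallskip\noindent{\bf 6)} Every diagram with $K\ge2$ is marginal. An extremal bag with distinct occupations $n_1,\dots,n_K$ carries a product of $K$ antisymmetric tensors. If these are the columns of an allowed diagram $\la$, the component $\la$ of the product has no exothermic decay. Only the other components lie above the ground states of their representations. Such bags were excluded from the tables of \cite{table,all,fh}, but they have exactly the status of the heavier kink.

\medskip\noindent{\it The topologically non-trivial sector, $q=1$:}

\smallskip\noindent{\bf 7)} The CCGZ kink ($K=0$) is absolutely stable, and every other diagram is marginal. The heavier kink of \cite{table} is the case $K=1$. Altogether, each sector of the massless model has $2^{N-1}$ representations that possess a static ground state, one for each subset of $\{1,\dots,N-1\}$.

\medskip\noindent{\it Binding of the marginal bags:}

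\smallskip\noindent{\bf 8)} Add to the lagrangian a kinetic term $\frac{NZ}2\pa_\mu\si\,\pa^\mu\si$ with $Z>0$. This adds $\frac{NZ}2\int\si'^2dx$ to $E_\la$. Let $M_Z(\la)$ be the new infimum. Suppose that $\la$ is regular and has two constituents $\la'$ and $\la''$, namely, the kink and one column, or two unequal columns. Then, as $Z\to0$,
\begin{equation}\label{bind}
M_Z(\la')+M_Z(\la'')-M_Z(\la)=\frac{NZ}2\,b+O(NZ^2),\qquad b>0 .
\end{equation}
Both $b$ and the constant in the error term depend only on $\gamma$ and $n_j/N$. For each $N$ and all sufficiently small $Z>0$, $\la$ is absolutely stable. For the heavier kink, with $\ka=\sin(\pi n/2N)$ and $t=\tanh\ka x$,
\begin{equation}\label{bkink}
b=8\ka^3(1-\ka^2)\int_0^\infty\frac{t(1-t^2)}{1-\ka^2t^2}\,\tanh\big(x-\artanh\ka t\big)\,dx .
\end{equation}
To first order in $Z$, the kink and the DHN bag attract at every separation, and their centers are drawn together. For $n=N/3$ the profile so selected is the one singled out in \cite{table}, $\si=\tanh(x/2)$, and $b=4-3\log3$.

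\medskip
These statements concern the static energy at leading order in $1/N$. We make no claim about $1/N$ corrections. At $Z=0$ the heavier kink is one of many threshold states, which fits its absence from the spectrum of the conjectured $S$ matrix \cite{kt}. Item 8 shows that it becomes a true bound state once the condensate is dynamical. We have not settled the analogous question for three or more constituents.

The analytic tools are borrowed. Killip and Vi\c san \cite{kv} showed that reflectionless potentials minimize $\alpha_k$ at fixed eigenvalues, for large $k$, and deduced the stability of KdV multisolitons. The Riccati representation of $\alpha_k$ goes back to \cite{mgk}. Removal of levels by Darboux transformations was used to prove sharp spectral inequalities in \cite{bl}, and to prove stability of solitons in \cite{backlund}. We derive the versions that we need.

\appendix
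\numberwithin{equation}{section}

\section{Removing Bound Levels from the Dirac Sea}

We write $\|\cdot\|$ for the $L^2$ norm. Potentials are real elements of $H^{-1}$, with norm $\|V\|_{-1}=\|g\|$, where $V=g'+g$. Recall that $L^1+L^2\subset H^{-1}$. The operator $L_V=-\pa^2+V$ is defined by its quadratic form, and its essential spectrum is $[0,\infty)$. The elementary Sturm-Liouville facts hold for such potentials \cite{kpst}: Wronskians are constant, eigenvalues are simple, and a ground state is positive.

For $k>0$ let $U_k$ be the open set of $V$ with $\inf{\rm spec}\,L_V>-k^2$, that is, with $1+T>0$. One has \cite{kv}
\[
\Tr T^2=\frac1k\int\frac{|\hat V(\xi)|^2}{\xi^2+4k^2}\,d\xi .
\]
Hence $\alpha_k$ is continuous on $U_k$, and is $O(\|V\|_{-1}^2)$ near $0$. The function $x-\log(1+x)$ is convex and vanishes only at $0$. Therefore
\begin{equation}\label{convex}
\alpha_k(V)>0\ \text{ for }V\ne0,\qquad \alpha_k(sV)\le s\,\alpha_k(V)\ \text{ for }0\le s\le1 .
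\end{equation}

\subsection{The Riccati equation}

We claim that for $V\in U_k$ the equation $w'+w^2=V+k^2$ has unique solutions $w_\pm=\pm k+v_\pm$ with $v_\pm\in L^2$, and that
\begin{equation}\label{gardner}
\|v_\pm\|^2=2k\,\alpha_k(V).
\end{equation}
By reflection it suffices to treat $v=v_+$, which obeys $v'+2kv+v^2=V$.

Let $v,\tilde v$ be solutions for $(V,k)$ and $(\tilde V,\tilde k)$, with norms at most $R$. Put $V-\tilde V=g'+g$, $y=v-\tilde v-g$ and $B=2k+v+\tilde v$. Then
\[
y'+By=(1-B)g-2(k-\tilde k)\tilde v .
\]
The right side is bounded in $L^1+L^2$ by a constant times $\delta=\|V-\tilde V\|_{-1}+|k-\tilde k|$. For $s<x$,
\[
e^{-\int_s^xB}\le e^{-2k(x-s)+2R\sqrt{x-s}}\le Ce^{-k(x-s)} .
\]
The homogeneous solution grows at $-\infty$, so $y$ is obtained by integrating from $-\infty$. Young's inequality gives
\begin{equation}\label{lip}
\|v-\tilde v\|\le C\delta ,
\end{equation}
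where $C$ depends only on $R$ and on upper and lower bounds for $k$. This also proves uniqueness.

Now let $V\in U_k$ be smooth with compact support. Let $f$ be the solution of $L_Vf=-k^2f$ that equals $e^{kx}$ on the far left. It is positive, and $f\sim ae^{kx}$ on the right, with $a=\det(1+T)$ \cite{jp}. For $v=f'/f-k$ we have
\[
\int v=\log a,\qquad \Tr T=\frac1{2k}\int V=\int v+\frac{\|v\|^2}{2k}.
\]
This is (\ref{gardner}). Existence and (\ref{gardner}) extend to all of $U_k$ by density, using (\ref{lip}) and the continuity of $\alpha_k$.

The functions $f_\pm=\exp\int_{x_0}^xw_\pm$ solve $L_Vf=-k^2f$. Their Wronskian is constant, so $D=w_+-w_->0$. The ratio $f_+/f_-$ increases from $0$ to $\infty$. Hence every other positive solution is proportional to $f_++f_-$ for exactly one \emph{center} $x_0$. Its logarithmic derivative is the \emph{mixed} solution
\begin{equation}\label{mixed}
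W=\frac{w_++w_-}2+\frac D2\tanh\Theta,\qquad\Theta=\frac12\int_{x_0}^xD .
\end{equation}
With $z=x-x_0$ we have $|\Theta-kz|\le R|z|^{1/2}$, where $R$ bounds $\|v_\pm\|$. Thus
\[
Y\equiv W-k\tanh z=\frac{v_++v_-}2+\frac{v_+-v_-}2\tanh\Theta+k(\tanh\Theta-\tanh z)
\]
is bounded in $L^2$. For two sets of data with the same center, (\ref{lip}) gives $|\Theta-\tilde\Theta|\le C\delta(|z|+|z|^{1/2})$. It follows that $|\tanh\Theta-\tanh\tilde\Theta|\le C\delta e^{-c|z|}$ for some $c>0$, and so
\begin{equation}\label{lipY}
\|Y-\tilde Y\|\le C\delta\qquad\text{uniformly in }x_0 .
\end{equation}

\subsection{The Darboux transformation}

Let $\ka>0$, and suppose that $W-\ka\in L^2$ (case $\iota=0$) or $W-\ka\tanh x\in L^2$ (case $\iota=1$). Put $V^\pm=W^2\pm W'-\ka^2$ and $A=\pa+W$. Then
\[
L_{V^+}+\ka^2=AA^*,\qquad L_{V^-}+\ka^2=A^*A .
\]
These operators have the same non-zero spectrum \cite{deift}. The kernel of $A^*$ is trivial, and that of $A$ has dimension $\iota$. So $V^+\in U_\ka$, and for $\iota=1$ the potential $V^-$ has one extra level, at $-\ka^2$. Moreover,
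\begin{equation}\label{shift}
\alpha_k(V^-)=\alpha_k(V^+)+\iota\,G(\ka/k)\quad(k>\ka),\qquad G(s)=2\artanh s-2s .
\end{equation}
By continuity it suffices to check this for smooth $W$ that is constant near $\pm\infty$. The operator $A^*$ maps the solution $f$ for $V^+$ to a multiple of the one for $V^-$. Comparing asymptotics gives $a^-=a^+\big(\frac{k-\ka}{k+\ka}\big)^\iota$. Also $\int(V^--V^+)=-4\iota\ka$. These two facts give (\ref{shift}).

Thus any mixed solution for $V\in U_\ka$ adds to $V$ a new lowest level $-\ka^2$. Conversely, any lowest level $-\ka^2<0$ can be removed. Let $\psi$ be its eigenfunction, and put $W=-\psi'/\psi$. Split the potential into a smooth compactly supported part and a part small enough to lie in $U_\ka$. Near $\pm\infty$, $\psi$ is a multiple of the solution $f_\mp$ of the small part. Hence $W-\ka\tanh x\in L^2$, and the potential is the $V^-$ of this $W$.

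\subsection{The energy}

Take $W=\si$ and $\ka=1$. Then $V_c\in U_1$, and $\si$ is the solution $w_+$ for $V_c$ if $q=0$, or a mixed solution if $q=1$. Conversely, each of these solutions is a profile. We shall use
\[
\int_0^\infty G\Big(\frac{\sin\theta}{k}\Big)\,d\nu=2(\sin\theta-\theta\cos\theta).
\]
Indeed, both sides vanish at $\theta=0$, and with $\ka=\sin\theta$ the $\theta$ derivative of the left side is
\[
2\ka^2\cos\theta\int_0^\infty\frac{d\nu}{k(k^2-\ka^2)}=2\ka^2\cos\theta\int_0^1\frac{ds}{1-\ka^2+\ka^2s^2}=2\theta\sin\theta .
\]
Equations (\ref{gardner}) and (\ref{shift}) now turn (\ref{sea}) into
\[
E_{\rm sea}=N\Phi(V_c)+\frac{qN}\pi,\qquad
\Phi(V)=\frac1\pi\int_0^\infty\alpha_k(V)\,d\nu+\frac\gamma\pi\,\alpha_1(V).
\]

The positive spectrum of $H$ is that of $(1+L_{V_c})^{1/2}$. Write its bound levels as $\om_j=\cos\theta_j$, with $\pi/2>\theta_1>\theta_2>\dots$, and put $\ka_j=\sin\theta_j$. Set $\theta_j=0$ when there is no $j$th level. Starting from $V_0=V_c$, remove the lowest $r$ levels one at a time, producing $V_1,\dots,V_r$. By (\ref{shift}) each step lowers $\Phi$ by $\varphi(\theta_j)$, so
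\begin{equation}\label{seasum}
E_{\rm sea}=\frac{qN}\pi+N\sum_{j=1}^r\varphi(\theta_j)+N\Phi(V_r).
\end{equation}
The profile is recovered from $V_r$, the $r$ angles, and $r+q$ centers. These data may be chosen freely, subject to the ordering of the angles and to $V_r\in U_{\ka_r}$ (with $\ka_0=1$). The data with $V_r=0$ give the reflectionless profiles \cite{km,all}.

The reconstruction is Lipschitz in the following sense. Restrict the angles to a compact subset of their allowed region, and let $\alpha_{\ka_j}(V_r)$ stay bounded for $0\le j\le r$. Then two profiles with the same centers obey
\begin{equation}\label{recon}
\|\si-\tilde\si\|\le C\Big(\|V_r-\tilde V_r\|_{-1}+\sum_j|\theta_j-\tilde\theta_j|\Big),
\end{equation}
with $C$ independent of the centers. To see this, note that by (\ref{shift})
\[
\alpha_{\ka_j}(V_j)=\alpha_{\ka_j}(V_r)+\sum_{j<i\le r}G(\ka_i/\ka_j)
\]
is bounded. By (\ref{gardner}), the estimates (\ref{lip}) and (\ref{lipY}) therefore apply at each step. The step itself,
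\[
V_{j-1}=Y^2+2\ka_jY\tanh z-Y'-\ka_j(\ka_j+1)\sech^2z ,
\]
is Lipschitz from bounded sets of $(Y,\ka_j)$ to $H^{-1}$. The last step, from $V_0$ to $\si$, is (\ref{lip}) or (\ref{lipY}) with $k=1$.

\section{The Valence Energy in a Given Representation}

Let $\epsilon_a^\pm$ be the particle and hole of flavor $a$, and let $Q_a$ be the corresponding charge. Order these vectors as $(\epsilon_1,\dots,\epsilon_{2N})=(\epsilon_1^+,\dots,\epsilon_N^+,\epsilon_N^-,\dots,\epsilon_1^-)$. The representation $\la$ is generated by the highest weight vector
\[
\Omega_\la=\bigotimes_{j=1}^K(\epsilon_1\wedge\dots\wedge\epsilon_{n_j}).
\]
For $q=1$ this is multiplied by the zero mode state with all $Q_a=\frac12$. The charges of $\Omega_\la$ are $Q_a=\rho_a+q/2$, where $\rho_a$ are the rows of the diagram whose columns are $\min(n_1,2N-n_1),n_2,\dots,n_K$.

Fix any $i\ge0$ orthonormal orbitals, and let ${\cal N}_i$ count the quanta outside them. We claim that on all states in the representation $\la$,
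\begin{equation}\label{tail}
{\cal N}_i\ \ge\ \sum_{j>i}n_j .
\end{equation}
Since ${\cal N}_i$ commutes with the group, it suffices to consider highest weight vectors. By Pauli's principle each orbital contributes at most $1$ to $Q_a$, and the zero mode contributes at most $\frac12$. So at least $(\rho_a-i)_+$ quanta of type $\epsilon_a^+$ lie outside the chosen orbitals. Summing over $a$ gives (\ref{tail}), unless $i=0$ and $n_1>N$.

In that case put $p=2N-n_1$. Like $\Omega_\la$, the vector is odd under the reflection of each of the $2(N-p)$ Majorana flavors with $a>p$. It therefore contains at least one quantum of each. These come in addition to the $p+\sum_{j\ge2}n_j$ quanta with $a\le p$, and the total is at least $\sum_jn_j$. This proves (\ref{tail}).

Now take the orbitals to be the lowest bound levels, and put $\om_0=0$. The valence hamiltonian is at least $\sum_{i=0}^{K-1}(\om_{i+1}-\om_i){\cal N}_i$. (Terms that refer to missing levels have zero coefficient.) By (\ref{tail}) this is at least $\sum_jn_j\om_j$. The bound is reached by placing the $j$th factor of $\Omega_\la$ in the $j$th level. If that level is missing, the bound is approached with orthogonal wave packets at the edge of the continuum. Thus
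\begin{equation}\label{val}
E_\la=E_{\rm sea}+\sum_{j=1}^Kn_j\cos\theta_j .
\end{equation}

\section{Masses and Stability}

Let $r$ be the smaller of $K$ and the number of positive bound levels. Since $e_n(0)=n$, equations (\ref{seasum}) and (\ref{val}) give the identity
\begin{equation}\label{master}
E_\la[\si]-\frac{qN}\pi-\sum_{j=1}^KM_{n_j}
=\sum_{j=1}^K\big[e_{n_j}(\theta_j)-M_{n_j}\big]+N\Phi(V_r).
\end{equation}
Every term on the right is non-negative.

\paragraph{The infimum.} Choose $V_K=0$ and let strictly ordered angles tend to the $\vt_{n_j}$. The right side of (\ref{master}) tends to zero, which proves (\ref{main}). It vanishes exactly when $\theta_j=\vt_{n_j}$ for all $j$ and $V_K=0$. The angles of a profile are distinct and less than $\pi/2$, so this is possible exactly when $\la$ is regular. The $K+q$ centers remain free.

\paragraph{Local minima.} Let $\si$ be a local minimum of finite energy. Replace $V_r$ by $sV_r$, with $s$ slightly less than $1$, keeping the angles and centers. Since $L_{sV}=sL_V+(1-s)(-\pa^2)$, these are allowed data, and no new level appears if $r<K$. The profile changes continuously, by (\ref{recon}). By (\ref{convex}) the energy strictly decreases unless $V_r=0$. So $V_r=0$.

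Varying the angles and using (\ref{enp}) now gives $\theta_j=\vt_{n_j}$ for $j\le r$. If $r<K$, replace $V_r=0$ by $-2\ka^2\sech^2\ka x$ with small $\ka$. This is a small change, and it lowers the energy because $e_n'<0$ for small positive $\theta$. Hence $r=K$ and (\ref{master}) vanishes. This completes item 2.

\paragraph{Distance to the minimizers.} Let $\la$ be regular, and let (\ref{master}) equal $Nd^2$ with $d$ small. By (\ref{enp}) each $\vt_{n_j}$ is a unique, non-degenerate minimum. So $|\theta_j-\vt_{n_j}|\le Cd$, and in particular $r=K$.

Also $\Phi(V_K)\le d^2$, so $\alpha_k(V_K)\le\pi d^2$ for some $k\in[1,\sqrt2]$. By (\ref{gardner}), $\|v_+\|\le Cd$ at this $k$. The equation $V_K=v_+'+2kv_++v_+^2$ then gives $\|V_K\|_{-1}\le Cd$, whence all $\alpha_{\ka_j}(V_K)$ are $O(d^2)$. Apply (\ref{recon}) to $\si$ and the minimizer with the same centers. This proves item 3.

\paragraph{Decays.} Consider a decay channel of $\la$. Each product lies in the tensor product of its columns, times a spinor if it is topological. Regard a column of length $\ell$ as an orbital with $\ell$ quanta and angle $\vt_\ell$. Pair off the kinks and antikinks, leaving $q$ of them. A pair has mass $2N/\pi=N\varphi(\pi/2)$, and the product of two spinors is the sum of the antisymmetric tensors of all ranks. So a pair counts as an orbital with angle $\pi/2$ and arbitrary occupation.

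Order all these orbitals so that $\theta_1\ge\theta_2\ge\cdots$. The representation $\la$ occurs for some choice of their occupations $\ell_j$. By (\ref{tail}), $\sum_{j>i}\ell_j\ge\sum_{j>i}n_j$ for all $i$, where $n_j=0$ for $j>K$. Summation by parts then shows that the threshold satisfies
\begin{equation}\label{thr}
\frac{qN}\pi+\sum_j\big[N\varphi(\theta_j)+\ell_j\cos\theta_j\big]\ \ge\ \frac{qN}\pi+\sum_je_{n_j}(\theta_j)\ \ge\ M(\la).
\end{equation}
Equality requires $\theta_j=\vt_{n_j}$ for every $j$, with $\vt_0=0$. For the bare kink, and for a single column with $q=0$ and $\vt_n<\pi/2$, this leaves only one product, so there is no such channel. These entries are absolutely stable.

Every other non-vacuum entry is degenerate with a channel. This channel consists of its separated columns (and the kink), or of a kink and an antikink if it is a single column with $q=0$ and $\vt_n=\pi/2$. Finally, apply (\ref{thr}) to any other component of the tensor product carried by a regular bag. The inequality is strict, since the angles differ. This proves the rest of item 1, and items 4--7.

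\section{The Effect of a Kinetic Term}

Put $J[\si]=\int\si'^2dx$. Let $\la$ be regular with $K+q\le2$, and let $J_\la$ be the infimum of $J$ over the minimizers of $E_\la$. We first show that
\begin{equation}\label{first}
M_Z(\la)=M(\la)+\frac{NZ}2J_\la+O(NZ^2).
\end{equation}

The explicit formulas below show that each minimizer $\si_*$ is the logarithmic derivative of a ratio of two sums of exponentials, with positive coefficients and fixed exponents. For such a sum $\tau$, the functions $\pa^2\log\tau$ and $\pa^3\log\tau$ are the second and third central moments of a probability distribution on the exponents. Hence $|\pa^3\log\tau|\le C\pa^2\log\tau\le C'$. Moreover, $\int\pa^2\log\tau$ is the difference of the extreme exponents. So $\|\si_*''\|$ is bounded uniformly over the minimizers.

The upper bound in (\ref{first}) follows by using the $\si_*$ as trial profiles. For the lower bound we need only consider $\si$ with $E_\la[\si]=M(\la)+Nd^2$ and $d^2=O(Z)$. Item 3 supplies a $\si_*$ with
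\[
J[\si]\ge J[\si_*]-2\int\si_*''(\si-\si_*)\,dx\ge J_\la-Cd .
\]
The total energy is thus at least $M(\la)+\frac{NZ}2J_\la+N(d^2-\frac12CZd)$. The last term is at least $-NC^2Z^2/16$, which proves (\ref{first}).

Equation (\ref{bind}) follows, with $b=J_{\la'}+J_{\la''}-J_\la$. By (\ref{thr}), the only channel at threshold for $Z=0$ is $\la'+\la''$. At fixed $N$ the thresholds form a discrete set, and $M_Z\ge M$, so the other channels stay closed for small $Z$. It remains to prove that $b>0$.

\subsection{The kink and a DHN bag}

Put $t=\tanh\ka x$ and $V=V_c=-2\ka^2(1-t^2)$. At $k=1$ the positive solutions are $e^{\pm x}(1\mp\ka t)$. Hence
\[
D=\frac{2(1-\ka^2)}{1-\ka^2t^2},\qquad \Theta=x-\artanh\ka t,\qquad w_-(x)=-w_+(-x).
\]
The DHN bag is $w_+$. The heavier kinks are, up to translation,
\[
\si_a=\frac{w_++w_-}2+\frac D2\tanh(\Theta-a),\qquad a\in\mathbb R ,
\]
where $a$ measures the position of the kink relative to the bag.

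Both kinds of profile obey $\si'=1-\si^2+V$. Multiplying by $\si'$ and integrating gives
\[
J[\si]=\frac{4q}3-\int\si V'dx .
\]
In particular the CCGZ kink has $J=4/3$. Since $V'$ is odd, $\int w_-V'=\int w_+V'=-J[w_+]$. Since $D$ is even and $\Theta$ is odd, folding the remaining integral onto $x>0$ gives
\begin{equation}\label{force}
J[\si_a]=\frac43+J[w_+]-\int_0^\infty V'D\,\frac{\sinh2\Theta}{\cosh2\Theta+\cosh2a}\,dx .
\end{equation}
For $x>0$, the functions $V'$, $D$ and $\Theta$ are positive. Therefore $J[\si_a]$ increases strictly with $|a|$, and tends to the sum of the two separate values. Its minimum, at $a=0$, gives (\ref{bkink}).

For $\ka=\frac12$ one finds $\tanh\Theta=t(3-t^2)/2$ and $\si_0=t$. Then
\[
b=3\int_0^1\frac{t^2(3-t^2)}{4-t^2}\,dt=4-3\log3 .
\]

\subsection{Two unequal bags}

Let $\beta=\sin\vt_{n_1}>\ka=\sin\vt_{n_2}$. Up to translation, the minimizers are \cite{km,all}
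\[
\si=1+\pa\log\frac{\tau(s_\beta X_1,s_\ka X_2)}{\tau(X_1,X_2)},\qquad \tau(X_1,X_2)=1+X_1+X_2+\mu X_1X_2 ,
\]
where
\[
X_1=e^{-2\beta x},\qquad X_2=\varepsilon e^{-2\ka x},\qquad s_\ka=\frac{1+\ka}{1-\ka},\qquad \mu=\Big(\frac{\beta-\ka}{\beta+\ka}\Big)^2 ,
\]
and $\varepsilon>0$ is free. As $\varepsilon\to0$ the lighter bag recedes to $-\infty$. Factorize
\[
\tau=(1+X_1)(1+\mu X_2)(1+h),\qquad h=\frac{(1-\mu)X_2}{(1+X_1)(1+\mu X_2)} .
\]
Correspondingly $\si=\si_1+\si_2-1+\zeta$, where $\si_1$ and $\si_2$ are the isolated bags.

The function $h$ and its derivatives are bounded by $C\varepsilon e^{-2\ka x}/(1+e^{-2\beta x})$. Since $\beta>\ka$, dominated convergence shows that $\zeta'/\varepsilon$ converges in $L^2$. Also $\si_2'\to0$ weakly, $|\si_2'|\le C\varepsilon e^{-2\ka x}$, and $|\si_1'|\le Ce^{-2\beta|x|}$. It follows that
\begin{equation}\label{Jeps}
J[\si]=J[\si_1]+J[\si_2]+2\varepsilon\int\si_1'\,\eta'\,dx+o(\varepsilon),\qquad\eta=\pa_\varepsilon\si\big|_{\varepsilon=0}.
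\end{equation}

Put $t_c=(1-X_1)/(1+X_1)$, and define $t_b$ in the same way with $s_\beta X_1$ in place of $X_1$. Then $u=1-\si_1=\beta(t_c-t_b)$ satisfies
\[
0<u<2,\qquad u'=-\beta(t_b+t_c)\,u,\qquad u'^2=u^2(4\beta^2-4u+u^2).
\]
Using $(1+\mu X_1)/(1+X_1)=(\beta^2+\ka^2+2\ka\beta t_c)/(\beta+\ka)^2$, we find
\[
\eta=cP',\qquad P=e^{-2\ka x}\Big(\beta^2+\ka^2-u-\ka\frac{u'}u\Big),\qquad c=\frac{2\ka}{(1-\ka)(\beta+\ka)^2}.
\]
Thus $\int\si_1'\eta'=-c\int u'''P$, where $u'''=u'(4\beta^2-12u+6u^2)$. In terms of $m_j=\int e^{-2\ka x}u^jdx$, integration by parts gives
\[
\frac1\ka\int u'''P=8(\ka^4+\ka^2\beta^2-2\beta^4)\,m_1+60\beta^2m_2-(28\beta^2+40)\,m_3+33\,m_4-6\,m_5 .
\]
Integrating $(u^j)''$ against $e^{-2\ka x}$ yields the recursion
\[
j(j+1)\,m_{j+2}=2j(2j+1)\,m_{j+1}-4(j^2\beta^2-\ka^2)\,m_j .
\]
Use it with $j=3,2,1$ to eliminate $m_5$, $m_4$ and $m_1$. The expression above collapses to $2(\beta^2-\ka^2)(2m_2-m_3)$. Hence (\ref{Jeps}) reads
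\[
J[\si]=J[\si_1]+J[\si_2]-4c\ka(\beta^2-\ka^2)\,\varepsilon\int e^{-2\ka x}\,u^2(2-u)\,dx+o(\varepsilon).
\]
The integrand is positive, so $J[\si]<J[\si_1]+J[\si_2]$ for small $\varepsilon$. Therefore $b>0$ for every $\gamma\ge0$, which completes the proof of item 8.

\end{document}
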